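\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\rb}{\overline\rho}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Modularity of Wildly Ramified Representations]{A Short Proof of Modularity for Wildly Ramified Ordinary Galois Representations}
\author{Claude}
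\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goins' theorem that an ordinary 2-dimensional $\ell$-adic Galois representation comes from an $\ell$-adic cusp form when its reduction is modular, absolutely irreducible, and wildly ramified at $\ell$. The proof is a Taylor--Wiles argument without local deformation rings, framings, or a numerical criterion. Ramification away from $\ell$ is handled by one equation in three variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be an odd prime, and let $K$ be a finite extension of $\Q_\ell$ with integers $\OO$, maximal ideal $\lambda$, and residue field $k$. Consider a continuous representation and its reduction
\[ \rho: G_\Q \to GL_2(\OO), \qquad \rb: G_\Q \to GL_2(k). \]
We call $\rb$ modular if it comes from a classical cuspidal eigenform of some weight and level. We call $\rho$ ordinary if, in a suitable basis over $\OO$,
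\[ \rho|_{G_\ell} = \begin{pmatrix} \chi_\ell & * \\ & \chi_0 \end{pmatrix} \qquad \text{with $\chi_0$ unramified.} \]

One wants to know when modularity passes from $\rb$ to $\rho$. We give a new proof of the main result of Goins \cite[Theorem 3.5.1]{Goins}, namely the

\begin{main} Suppose that
\begin{enumerate}
\item $\rho$ is ordinary, and unramified outside a finite set of primes;
\item $\rb$ is modular, wildly ramified at $\ell$, and absolutely irreducible over $\Q\bigl(\sqrt{(-1)^{(\ell-1)/2}\ell}\bigr)$.
\end{enumerate}
Then $\rho \simeq \rho_f$ for some $\ell$-adic cusp form $f$.
\end{main}

Nothing is assumed about $\det\rho$ or about the shape of the ramification away from $\ell$. The characters $\chi_\ell$ and $\chi_0$ may be congruent, and $\ell$ may be 3 or 5. Goins combines the theorem with \cite{Buzzard} to treat icosahedral representations ramified at 5; we do not revisit that application.

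The proof in \cite{Goins} rests on level lowering, a patching argument at minimal level, and Wiles' numerical criterion \cite{Wiles95}, \cite{Diamond}, which in turn needs Ihara's lemma and an analysis of each kind of ramified prime. The shortest route we know in the present literature avoids these. One passes to a solvable totally real field and proves an ordinary lifting theorem there as in Geraghty \cite{Geraghty}, using Kisin's form \cite{Kisin} of the Taylor--Wiles method \cite{TW} and Taylor's comparison of two congruent types \cite{Taylor08}; see \cite{Gee} for an account of the method for $GL_2$. One then returns to $\Q$ by playing finiteness of a deformation ring against a lower bound for its dimension, as in \cite{Bockle} and \cite{KW}. The recent papers \cite{Thorne} and \cite{DT} add to this machinery in order to reach reducible $\rb$.

Our proof has the same outline, and the ideas just listed belong to their authors. It is simpler in four respects.
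\begin{enumerate}
\item There are no local deformation rings and no framing variables. Taylor's comparison usually requires proving that a generic fibre is smooth and connected, and then following components through completed tensor products. We replace this by one monomial substitution in the equation $b\,t = (\xi-\xi^{-1})\,a$, made at all places at once.
\item At $\ell$, a single element of wild inertia gives both the cohomological vanishing we need and the ordinary line over the Hecke algebra. No Hida families over the totally real field are constructed.
\item Spaces of forms of different levels are compared only in characteristic zero. At the auxiliary primes we choose no Frobenius eigenvalue and use no Hecke operator.
\item Patching is the choice of one convergent sequence of matrices. The limit is analysed by dimension theory and the Cayley--Hamilton theorem, without depth or complete intersections.
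\end{enumerate}
Parametrizing local representations by a choice of stable line goes back to \cite{Kisin}, and equations for the local rings themselves are found in \cite{Shotton}. Our treatment of torsion in arithmetic groups is adapted from \cite{KW}. We use no lifting theorem and no result of \cite{Goins}.

Section 2 contains the Galois cohomology. In section 3 we state the facts we quote about automorphic forms, prove modularity in weight 2, and interpolate to obtain the theorem.

\tableofcontents

\section{Universal Deformation Ring}

From now on $\rho$ is as in the theorem. We attach to $\rb$ one deformation ring over $\Q$ and a sequence of them over a totally real field. The aim of this section is to bound the first from below and the others from above.

\subsection{Galois Theory}

For a finite place $v$ we write $G_v \supset I_v$ for the decomposition and inertia groups, and $q_v$ for the size of the residue field. Frobenius elements are arithmetic. We identify characters by class field theory, with uniformizers corresponding to Frobenius elements. Let $\varepsilon$ be the cyclotomic character and $\psi$ the Teichm\"uller lift of $\overline\varepsilon^{-1}\det\rb$. Then $\psi$ has order prime to $\ell$, and it is even because a modular $\rb$ is odd.

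We enlarge $\OO$ to contain a primitive $\ell$th root of unity $\zeta$. This is harmless, since the eigenvalues produced in Theorem \ref{modular} lie in the original ring. A \emph{point} of a complete local $\OO$-algebra is a local $\OO$-homomorphism to the ring of integers $E$ of a local field, which may have characteristic $0$ or $\ell$.

Let $\overline L \subset k^2$ be the line on which $G_\ell$ acts by $\overline\chi_\ell$. By hypothesis, wild inertia at $\ell$ contains an element $u$ with
\[ \rb(u) = \begin{pmatrix} 1 & b_0 \\ & 1\end{pmatrix}, \qquad b_0 \neq 0. \]
Even over $\overline k$, the only line stable under $u$ is $\overline L$.

Fix a finite set $S$ of primes containing $2$, $\ell$, and the primes where $\rho$ ramifies. For a number field $F$, let $G_{F,S}$ be the Galois group of its maximal extension unramified outside $S$ and $\infty$.

\begin{proposition} \label{field} There is a totally real solvable Galois extension $F/\Q$ of even degree, in which $\ell$ splits completely, such that each place $v$ above $S - \{\ell\}$ satisfies the following.
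\begin{enumerate}
\item $q_v \equiv 1 \bmod \ell^2$ and $\rb(G_v) = 1$.
\item For every $E$ as above and every continuous lift $r: G_\Q \to GL_2(E)$ of $\rb$, the group $r(I_v)$ is unipotent.
\end{enumerate}
\end{proposition}

\begin{proof} For $p \in S - \{\ell\}$ choose a finite extension $M/\Q_p$ on which $\rb$ is trivial and whose residue field has $q \equiv 1 \bmod \ell^2$ elements. The group $r(G_M)$ is pro-$\ell$, so $r(I_M)$ is topologically generated by a matrix conjugate to its $q$th power. The eigenvalues of this matrix are $(q^2-1)$th roots of unity. Hence (1) and (2) hold over any finite $M'/M$ with ramification index divisible by $q^2-1$. Take $M'$ Galois of even degree over $\Q_p$. Finite Galois extensions prescribed at finitely many places are the completions of a solvable Galois extension of $\Q$ \cite[Lemma 4.1.2]{CHT}. We prescribe $M'$ at each $p$, and the trivial extension at $\ell$ and $\infty$. \end{proof}

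Fix such an $F$, and let $\Sigma$ be its set of places above $S - \{\ell\}$. The character $\psi$ is trivial on $G_v$ for $v \in \Sigma$, so $\psi|_{G_F}$ is unramified away from $\ell$. For $v \mid \ell$ the group $G_v$ is conjugate to $G_\ell$ in $G_\Q$; we write $u_v$ and $\overline L_v$ for the conjugates of $u$ and $\overline L$.

For $v \nmid \ell$ choose a Frobenius lift $\phi_v$, and an element $\sigma_v \in I_v$ generating the maximal pro-$\ell$ quotient of $I_v$. They generate the maximal pro-$\ell$ quotient of $G_v$, where they satisfy $\phi_v \sigma_v \phi_v^{-1} = \sigma_v^{q_v}$. For $v \mid \ell$ choose $\sigma_v \in I_v$ corresponding to $1+\ell \in \Z_\ell^\times$.

\subsection{Adjoint Representation}

Let $W = \mathrm{ad}^0 \rb$ be the space of trace zero matrices. Let $\fn \subset \fb \subset W$ be the strictly upper triangular and the upper triangular ones. The trace pairing makes $W$ self-dual, with $\fb^\perp = \fn$. We write $h^i$ for $\dim_k H^i$.

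\begin{proposition} \label{adjoint} We have $H^2(G_\ell, \fb) = 0$. Both $\rb$ and $W$ are absolutely irreducible as representations of $G_F$. \end{proposition}

\begin{proof} As $\ell$ is odd, $u$ acts on $W$ by a single Jordan block. Its fixed space in $(W/\fn)(1)$ is therefore $(\fb/\fn)(1) = k(1)$, on which $G_\ell$ acts nontrivially. So $H^0(G_\ell, (W/\fn)(1)) = 0$, and local duality gives the first claim.

The subgroup $G_F$ is normal in $G_\Q$ and contains $u$. A line stable under $G_F$ would be unique, hence stable under $G_\Q$, which is impossible. The only proper nonzero subspaces of $W \otimes \overline k$ stable under $u$ are those spanned by $\fn$ and $\fb$. Each determines $\overline L$, so neither is stable under $G_F$. \end{proof}

The group $H^2(G_\ell, \fn)$, which governs deformations of a fixed weight, is nonzero when $\overline\chi_\ell/\overline\chi_0 = \overline\varepsilon$. For this reason we impose no condition on the diagonal characters below.

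\subsection{Deformations over $\Q$}

Let $r^{\mathrm{univ}}: G_{\Q,S} \to GL_2(R^{\mathrm{univ}})$ be the universal deformation of $\rb$ with determinant $\varepsilon\psi$. The ring $R^{\mathrm{univ}}$ is topologically generated over $\OO$ by traces \cite{Mazur}, \cite{Carayol94}. Let $c(\sigma) \in R^{\mathrm{univ}}[[z]]$ be the lower left entry of $r^{\mathrm{univ}}(\sigma)$ in the basis $(1,z)$, $(0,1)$, and put
\[ R = R^{\mathrm{univ}}[[z]] \big/ \bigl( c(\sigma) : \sigma \in G_\ell \bigr). \]
A lift of $\rb$ has only scalar automorphisms, so $R$ classifies deformations together with a $G_\ell$-stable line lifting $\overline L$. Write $r$ for the representation over $R$, and $\theta: G_\ell \to R^\times$ for the character on the quotient by this line.

\begin{proposition} \label{lower} The ring $R$ is finite over $R^{\mathrm{univ}}$, and $\dim R/\fp \geq 2$ for every minimal prime $\fp$. \end{proposition}

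\begin{proof} Modulo the maximal ideal of $R^{\mathrm{univ}}$ we have $c(u) = -b_0 z^2$, which gives finiteness.

Put $h^i = h^i(G_{\Q,S}, W)$. Since $\rb$ is odd, the global Euler characteristic formula gives $h^1 - h^2 = 2$. Write $R^{\mathrm{univ}} = P_0/J_0$ with $P_0$ a power series ring over $\OO$ in $h^1$ variables, and write $R = P/J$ with $P = P_0[[z]]$. As $\dim P = h^1 + 2$, it suffices to generate $J$ by $h^2+2$ elements.

A linear form on $J/\fm_P J$ defines an extension of $R$ by $k$. The obstruction to lifting $r$ to this extension, with the given determinant, defines a linear map
\[ \mathrm{ob}: \Hom_k(J/\fm_P J, k) \to H^2(G_{\Q,S}, W). \]
It is the composite of restriction to $J_0$ and the analogous map for $R^{\mathrm{univ}}$. The latter is injective by Mazur's argument: an unobstructed extension of $R^{\mathrm{univ}}$ splits, whereas the extension defined by a nonzero form is a quotient of $P_0$ and so has the same tangent space as $R^{\mathrm{univ}}$. We bound the image and the kernel of $\mathrm{ob}$ in terms of $e = h^2(G_\ell, W/\fb)$.

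Since $r|_{G_\ell}$ is triangular, the image is killed by
\[ H^2(G_{\Q,S}, W) \to H^2(G_\ell, W) \to H^2(G_\ell, W/\fb). \]
The first map is onto by Poitou--Tate duality, because $H^0(G_\Q, W(1)) = 0$. The second is onto because $H^3(G_\ell, \fb) = 0$. So the image has dimension at most $h^2 - e$.

A form $\nu$ in the kernel vanishes on $J_0$, so it is determined by its values on the $c(\sigma)$. By matrix multiplication, $\sigma \mapsto \nu(c(\sigma))/\overline\chi_\ell(\sigma)$ is a cocycle of $G_\ell$ with values in $k(\overline\chi_0/\overline\chi_\ell) \simeq W/\fb$. By the local Euler characteristic formula, the space of such cocycles has dimension
\[ 1 - h^0(G_\ell, W/\fb) + h^1(G_\ell, W/\fb) = 2 + e. \]
Adding the two bounds gives $h^2 + 2$. \end{proof}

\subsection{Selmer Groups}

Let $Q$ be a finite set of finite places of $F$ not above $S$. The construction above, with one variable for each $v \mid \ell$, gives a ring $R_Q$. It classifies deformations of $\rb|_{G_F}$ with determinant $\varepsilon\psi$, unramified outside $S$ and $Q$, together with a $G_v$-stable line lifting $\overline L_v$ for each $v \mid \ell$. Fix a representative $r_Q$ of the universal deformation, and write $\theta_v$ for the quotient characters. Restriction to $G_F$ gives a map $R_Q \to R$. Put
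\[ g = [F:\Q] + h^1\bigl(G_{F,S}, W(1)\bigr). \]
For $v \in \Sigma$ we take $q_v^{1/2}$ in $1 + \ell\,\Z_\ell$.

\begin{proposition} \label{upper} For each $n \geq 1$ there is a set $Q$ of $g - [F:\Q]$ places with the following properties.
\begin{enumerate}
\item For $v \in Q$, we have $q_v \equiv 1 \bmod \ell^{n+1}$ and $\rb(\Frob_v)$ has distinct eigenvalues.
\item $R_Q$ is topologically generated over $\OO$ by the entries of $q_v^{-1/2}\, r_Q(\phi_v) - 1$ and $r_Q(\sigma_v) - 1$ for $v \in \Sigma$, together with $g - 3\,\#\Sigma$ further elements of its maximal ideal. In particular $g \geq 3\,\#\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof} We choose $Q$ in the usual way; compare \cite[Theorem 2.49]{DDT}. Let $L/F$ be the field cut out by $W$, and put $G = \Gal(L/F)$ and $L' = L(\mu_{\ell^{n+1}})$. The group $G \subset PGL_2(k)$ is absolutely irreducible of order divisible by $\ell$. By Dickson's classification \cite{Dickson}, it is conjugate to some $PSL_2(\mathbb F_{\ell^s})$ or $PGL_2(\mathbb F_{\ell^s})$, or is isomorphic to $A_5$.

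First we show $H^1(\Gal(L'/F), W(1)) = 0$. The subgroup $\Gal(L'/L)$ is central and acts on $W(1)$ by scalars, so this is clear unless $\mu_\ell \subset L$. In that case the group equals $H^1(G, W(1))$ by inflation-restriction, since $W(1)^G = 0$. Moreover $G$ then has a cyclic quotient of order $\ell - 1$, which forces $\ell = 3$ and $G = PGL_2(\mathbb F_{3^s})$. Restriction to $PSL_2(\mathbb F_{3^s})$ is injective, and $H^1(SL_2(\mathbb F_{3^s}), \mathrm{ad}^0) = 0$ by \cite[Lemma 2.48]{DDT}.

Now let $\beta$ be a cocycle representing a nonzero class in $H^1(G_{F,S}, W(1))$. Its restriction to $G_{L'}$ is a nonzero equivariant homomorphism, whose image spans $W(1)$ by Proposition \ref{adjoint}. The commutator subgroup of $G$ has an element of order 2. Lift it to an element $\tau$ of the commutator subgroup of $G_F$. Then $\tau$ fixes all roots of unity, $\rb(\tau)$ has distinct eigenvalues, and $(\tau - 1)W$ has codimension 1. After multiplying $\tau$ by an element of $G_{L'}$, we have $\beta(\tau) \notin (\tau-1)W$. By Chebotarev there is a place $v$ as in (1) at which $\beta$ is nontrivial. The unramified cohomology of $W(1)$ at $v$ is 1-dimensional. Repeating this, we find $g - [F:\Q]$ places such that
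\begin{equation} \label{kill} H^1\bigl(G_{F,S}, W(1)\bigr) \hookrightarrow \bigoplus_{v \in Q} H^1\bigl(G_v, W(1)\bigr). \end{equation}

To prove (2), we bound the space of tangent vectors of $R_Q/\lambda$ which kill the listed entries. Such a vector gives a class in $H^1(G_F, W)$ which is unramified outside $S$ and $Q$, trivial at $\Sigma$, and in the image of $H^1(G_v, \fb)$ for $v \mid \ell$, where $\fb$ is conjugated along with $\overline L$. Call the group of these classes $\mathrm{Sel}$. A vector whose class is zero only moves the lines. Such vectors form a space of dimension $[F:\Q]\, e_0$, where $e_0 = h^0(G_\ell, W/\fb)$.

The dual Selmer group vanishes by \eqref{kill}, and $W$ and $W(1)$ have no $G_F$-invariants. By Wiles' formula \cite[\S 2.3]{DDT}, $\dim \mathrm{Sel}$ is then the sum over all places of the dimension of the local condition minus $h^0(G_v, W)$. A real place contributes $-1$. A place of $\Sigma$ contributes $-3$. A place of $Q$ contributes $h^2(G_v, W) = 1$. For $v \mid \ell$, the long exact sequence of $\fb \subset W$ and Proposition \ref{adjoint} give the contribution
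\[ h^1(G_\ell, \fb) - h^0(G_\ell, \fb) - e_0 = 2 - e_0. \]
The other places contribute $0$. Our space therefore has dimension at most $[F:\Q] + \#Q - 3\,\#\Sigma = g - 3\,\#\Sigma$. \end{proof}

Let $A$ be the power series ring over $\OO$ whose variables are the entries of $2 \times 2$ matrices $X_v - 1$ and $Y_v - 1$ for $v \in \Sigma$, together with $g - 3\,\#\Sigma$ further variables $z_i$. It does not depend on $n$. The proposition gives surjections
\begin{equation} \label{present} A \to R_Q, \qquad X_v \mapsto q_v^{-1/2}\, r_Q(\phi_v), \qquad Y_v \mapsto r_Q(\sigma_v). \end{equation}

\section{Modular Deformation Ring}

We now let the rings $R_Q$ act on automorphic forms of weight 2 over $F$. The aim is to show that the weight 2 points of $R$ are classical, and then that every component of $R$ is a Hida family.

\subsection{Modular Galois Representations} \label{facts}

Fix an isomorphism $\Kb \simeq \mathbb C$. By a \emph{weight 2 representation} over $F$ or $\Q$ we mean a cuspidal automorphic representation $\pi$ of $GL_2$, holomorphic of parallel weight 2, with central character $\psi$. It has a Galois representation $\rho_\pi$ over $\Kb$ with determinant $\varepsilon\psi$. If $v \nmid \ell$ and $\pi_v$ is unramified, then $\rho_\pi$ is unramified at $v$ and $\tr \rho_\pi(\Frob_v)$ is the eigenvalue of $T_v$.

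For $m \geq 1$ let $\UU_0(v^m)$ be the group of $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in GL_2(\OO_{F_v})$ with $c \equiv 0 \bmod v^m$. Let $\mu$ be a character of $(\OO_{F_v}/v^m)^\times$. A vector has \emph{level $m$ and character $\mu$} at $v$ if $\UU_0(v^m)$ acts on it by $\mu(a/d)\,\psi_v(d)$. For $v \mid \ell$ put $U_v = \sum_{i=0}^{\ell-1} \left(\begin{smallmatrix} \ell & i \\ 0 & 1 \end{smallmatrix}\right)$. We quote the following four facts.

\begin{enumerate}
\item[AF1:] \cite{Carayol86}, \cite{Taylor89}. Let $v \nmid \ell$ be a place of $F$. If $\pi_v$ has a nonzero vector of level 1 and character $\mu$, then $\rho_\pi|_{I_v}$ has semisimplification $\mu \oplus \mu^{-1}$. There is a nonzero vector fixed by $\UU_0(v)$ if and only if $\rho_\pi(I_v)$ is unipotent. In that case either $\pi_v$ is unramified, with a 2-dimensional space of such vectors, or the eigenvalues of $\rho_\pi(\phi_v)$ have ratio $q_v^{\pm 1}$.
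\item[AF2:] \cite{Wiles88}, \cite{Hida89}. Call $\pi$ \emph{nearly ordinary} if, for each $v \mid \ell$, it has a $U_v$-eigenvector of some level and character $\mu_v$ whose eigenvalue $\alpha_v$ is a unit. Then $\rho_\pi|_{G_v}$ has a 1-dimensional quotient, whose character is $\mu_v$ on $\Z_\ell^\times$ and takes $\ell$ to $\alpha_v$.
\item[AF3:] \cite{Langlands}. Let $r': G_\Q \to GL_2(\Kb)$ be continuous, with determinant $\varepsilon\psi$, and irreducible on $G_F$. Then $r'$ comes from a weight 2 representation $\pi'$ over $\Q$ if and only if $r'|_{G_F}$ comes from a weight 2 representation $\pi$ over $F$. In that case $\pi_v \simeq \pi'_\ell$ for $v \mid \ell$.
\item[AF4:] \cite{JL}. Let $D$ be the quaternion algebra over $F$ ramified exactly at the real places, and identify $(D \otimes \mathbb A_F^\infty)^\times$ with $GL_2(\mathbb A_F^\infty)$. The space of smooth functions $D^\times \backslash GL_2(\mathbb A_F^\infty) \to \Kb$ with central character $\psi$ is the direct sum of the finite parts of the weight 2 representations over $F$, each occurring once, and of characters of the determinant.
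\end{enumerate}

Residual modularity provides one form to start from.

\begin{proposition} \label{seed} There is a weight 2 representation $\pi_0$ over $\Q$ with $\rb_{\pi_0} \simeq \rb$, having a $U_\ell$-eigenvector of level 1 and trivial character whose eigenvalue is a unit. \end{proposition}

\begin{proof} Some twist $\rb \otimes \overline\varepsilon^{\,i}$ comes from an eigenform of level $N_0$ prime to $\ell$ and weight between $2$ and $\ell+1$; see \cite[Theorem 2.1]{Ribet} and \cite[Theorem 3.4]{Edixhoven}. (The Hasse invariant moves weight 1 to weight $\ell$.) In this range of weights, the residual representation at $\ell$ is irreducible if $a_\ell$ is not a unit, and has an unramified quotient if $a_\ell$ is a unit \cite[Theorems 2.5 and 2.6]{Edixhoven}. So $a_\ell$ is a unit. The only 1-dimensional quotient of our twist is $\overline\chi_0\,\overline\varepsilon^{\,i}$, whence $\overline\varepsilon^{\,i} = 1$.

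An ordinary eigenform is congruent to an ordinary eigenform of weight 2 on $\Gamma_1(N_0\ell)$ \cite{Wiles88}, \cite[Chap.~7]{Hida93}. The nebentype of the latter is $\psi\eta_0^2$, where $\eta_0$ has $\ell$-power order and is therefore unramified at $\ell$. Twist by $\eta_0^{-1}$. \end{proof}

The choice of $\pi_0$ does not involve $S$ or $F$. We may therefore assume that $S$ contains the primes where $\pi_0$ ramifies.

\subsection{Hecke Algebras}

Fix $n \geq 1$ and a set $Q$ as in Proposition \ref{upper}. Let $\UU \subset GL_2(\mathbb A_F^\infty)$ be the product of $\UU_0(v^{n+2})$ for $v \mid \ell$, of $\UU_0(v)$ for $v \in \Sigma \cup Q$, and of $GL_2(\OO_{F_v})$ elsewhere. Let $\Delta_v$ be the cyclic quotient of $\OO_{F_v}^\times$ of order $\ell^n$ if $v \mid \ell$ or $v \in Q$, and of order $\ell$ if $v \in \Sigma$. It is generated by the image $\delta_v$ of $\sigma_v$. Put $\Delta = \prod_v \Delta_v$, and let $[\,\cdot\,]: \UU \to \Delta$ be given by $a/d$ at each place.

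Let $\mathcal M$ be the module of functions $\varphi: D^\times \backslash GL_2(\mathbb A_F^\infty) \to \OO[\Delta]$ with central character $\psi$ such that
\[ \varphi(h\gamma) = [\gamma] \prod_{v \mid \ell} \psi_v(d_v) \cdot \varphi(h) \qquad \text{for } \gamma = \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \UU. \]
It carries commuting operators $U_v$ for $v \mid \ell$, and $T_v$ for $v$ outside $S$ and $Q$. Let $M$ be the largest direct summand on which every $U_v$ is invertible and every $T_v - \tr\rho(\Frob_v)$ is topologically nilpotent. For a character $\mu: \Delta \to \Kb^\times$, put $M(\mu) = M \otimes_{\OO[\Delta],\, \mu} \Kb$.

For $j \geq 0$ let $\Pi_j$ be the set of weight 2 representations over $F$ which are unramified outside $S$, have $\UU_0(v)$-fixed vectors for $v \in \Sigma$, and are nearly ordinary by means of vectors of level $j+1$. This set is finite and independent of $n$ and $Q$. By AF4 it is stable under $\Gal(\Kb/K)$.

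\begin{proposition} \label{free} \
\begin{enumerate}
\item $M$ is free over $\OO[\Delta]$. Its rank is positive and bounded independently of $n$.
\item If $\mu^{\ell^j} = 1$ and $\mu$ is trivial on $\Delta_v$ for $v \in \Sigma \cup Q$, then $M(\mu)$ lies in the sum of the members of $\Pi_j$.
\end{enumerate}
\end{proposition}

\begin{proof} The set $D^\times \backslash GL_2(\mathbb A_F^\infty) / \UU\, (\mathbb A_F^\infty)^\times$ is finite, and so is each stabilizer
\[ \bigl( h^{-1} D^\times h \cap \UU\, (\mathbb A_F^\infty)^\times \bigr) / F^\times. \]
A stabilizer has no element of order $\ell^2$. Indeed, the ratio $\omega$ of its eigenvalues would be a root of unity of order $\ell^2$ with $\omega + \omega^{-1} \in F$, whereas $\ell$ is unramified in $F$. Extend $[\,\cdot\,]$ trivially to the centre. By our choice of levels and of the $q_v$, its component at $v$ lifts to a cyclic group of order $\ell \cdot \#\Delta_v$. Hence it is trivial on every stabilizer.

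The remaining factor in the transformation law has order prime to $\ell$, so each of its values is $1$ or differs from $1$ by a unit. Thus $\mathcal M$ is free on those double cosets whose stabilizer is killed by this factor, and its formation commutes with change of coefficients. The summand $M$ is free because $\OO[\Delta]$ is local, and $M(\mu)$ is a subspace of the space in AF4. Characters of the determinant do not contribute to it, since $\rb|_{G_F}$ is absolutely irreducible.

We prove (2). For $v \mid \ell$ we use Hida's identity
\[ \begin{pmatrix} a & b \\ c & d \end{pmatrix} \begin{pmatrix} \ell & i \\ 0 & 1 \end{pmatrix} = \begin{pmatrix} \ell & i' \\ 0 & 1 \end{pmatrix} \begin{pmatrix} a - i'c & * \\ \ell c & d + ic \end{pmatrix}, \qquad i' \equiv \frac{ai+b}{d} \bmod \ell. \]
If the first matrix is in $\UU_0(v^m)$, then the last is in $\UU_0(v^{m+1})$ and has the same diagonal modulo $\ell^m$. So for $m \geq j+1$, the operator $U_v$ takes vectors of level $m+1$ and character $\mu_v$ to vectors of level $m$. As $U_v$ is invertible on $M(\mu)$, all of $M(\mu)$ has level $j+1$ at $v$. For $v \in Q$ the eigenvalues of $\rb(\Frob_v)$ are distinct while $q_v \equiv 1 \bmod \ell$. By AF1, every $\pi$ contributing to $M(\mu)$ is then unramified at $v$. This proves (2).

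Taking $\mu = 1$ and $j = 0$, we see that the rank of $M$ is at most $2^{\#Q}$ times a constant depending on $\Pi_0$, and $\#Q$ is fixed. The base change of $\pi_0$ contributes to $M(1)$ by AF3, AF1, and Proposition \ref{field}, so the rank is positive. \end{proof}

Let $\T$ be the $\OO[\Delta]$-algebra of endomorphisms of $M$ generated by the $T_v$. It is finite and free over $\OO$, and local with residue field $k$. By AF4 it acts diagonalizably on $M \otimes_\OO \Kb$, so it is reduced. The eigenspace of a homomorphism $y: \T \to \Kb$ lies in $M(\mu)$ for $\mu = y|_\Delta$, and in a single representation $\pi_y$ by strong multiplicity one. It contains a common eigenvector of the $U_v$, so $\pi_y$ is nearly ordinary with characters $\mu_v$. Define elements of $R_Q$ by
\[ s_v = \theta_v(\sigma_v) + \theta_v(\sigma_v)^{-1} \quad (v \mid \ell), \qquad s_v = \tr r_Q(\sigma_v) \quad (v \in Q). \]

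\begin{proposition} \label{action} There is a local homomorphism $R_Q \to \T$ under which each $y$ takes $r_Q$ to $\rho_{\pi_y}$. It sends $s_v$ to $\delta_v + \delta_v^{-1}$. \end{proposition}

\begin{proof} By Chebotarev, the traces of $\prod_y \rho_{\pi_y}$ lie in $\T$. A residually absolutely irreducible representation can be realized over such a ring of traces \cite[Th\'eor\`eme 2]{Carayol94}. So we have a lift $r_\T: G_F \to GL_2(\T)$ of $\rb|_{G_F}$, and it remains to supply the lines.

For $v \mid \ell$ let $[u_v] \in \Delta_v$ be the image of $u_v$, and put
\[ e_v = \bigl( r_\T(u_v) - [u_v] \bigr)\, e \in \T^2, \]
where $e$ is any vector whose reduction is not in $\overline L_v$. Then $e_v$ reduces to a generator of $\overline L_v$. For each $y$, the element $u_v$ acts on the quotient in AF2 by $y([u_v])$, so $y(e_v)$ spans the kernel of that quotient. Hence for $\sigma \in G_v$ the determinant of $e_v$ and $r_\T(\sigma)\, e_v$ is killed by every $y$, and so is zero. Thus $\T e_v$ is a $G_v$-stable line, and we obtain $R_Q \to \T$. The formula for $s_v$ may be checked under each $y$, where it follows from AF2 and AF1. \end{proof}

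\subsection{Modularity Criterion}

Let $\xi$ be $1$ or $\zeta$. A point of $A$ is a \emph{$\xi$-point} if for every $v \in \Sigma$ the images of $X_v$ and $Y_v$ satisfy
\[ \det X_v = \det Y_v = 1, \qquad \tr Y_v = \xi + \xi^{-1}, \qquad X_v Y_v X_v^{-1} = Y_v^{q_v}. \]
For $\xi = \zeta$ we also require characteristic zero. Let $I_\xi \subset A$ be the intersection of the kernels of all $\xi$-points. The next proposition is our form of Taylor's comparison \cite{Taylor08}.

\begin{proposition} \label{criterion} Let $M_1$ and $M_\zeta$ be nonzero finitely generated $A$-modules with $M_1/\lambda \simeq M_\zeta/\lambda$. Suppose that $I_\xi M_\xi = 0$ and that every irreducible component of $\Supp M_\xi$ has dimension $g+1$, for both values of $\xi$. Then $\Supp M_1$ contains the kernel of every $1$-point. \end{proposition}

\begin{proof} Let $B$ be the $\lambda$-adic completion of the coordinate ring of $\prod_{v \in \Sigma} SL_2$ over $\OO$, with universal matrices $P_v$. It is a domain, because it is $\lambda$-adically separated and torsion-free and $B/\lambda$ is a domain. Put
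\[ C_\xi = B[[a_v, b_v, t_v, z_i]] \big/ \bigl( b_v t_v - (\xi - \xi^{-1})\, a_v : v \in \Sigma \bigr). \]
Let $\alpha_v \in 1 + t_v\,\OO[[t_v]]$ solve $\alpha_v - \alpha_v^{-1} = t_v$. Put $\beta_v = \alpha_v$ if $\xi = \zeta$, and $\beta_v = q_v^{1/2}\alpha_v$ if $\xi = 1$. Define $\iota_\xi: A \to C_\xi$ by $z_i \mapsto z_i$ and
\[ X_v \mapsto P_v \begin{pmatrix} \beta_v & a_v \\ & \beta_v^{-1} \end{pmatrix} P_v^{-1}, \qquad Y_v \mapsto P_v \begin{pmatrix} \xi & b_v \\ & \xi^{-1} \end{pmatrix} P_v^{-1}. \]
The two rings and the two maps agree modulo $\lambda$. For matrices of this shape, the defining equation of $C_\xi$ is equivalent to
\begin{equation} \label{commute} X_v Y_v X_v^{-1} = Y_v \quad (\xi = \zeta), \qquad X_v Y_v X_v^{-1} = 1 + q_v (Y_v - 1) \quad (\xi = 1). \end{equation}

\emph{Every $\xi$-point factors through $\iota_\xi$ after a finite extension of $E$.} At a $\zeta$-point, $Y_v$ has distinct eigenvalues and order $\ell$, so $X_v$ commutes with it and preserves its $\zeta$-eigenline. At a $1$-point, $Y_v^{q_v} = 1 + q_v(Y_v - 1)$. If $Y_v \neq 1$ then $X_v$ preserves its fixed line, and if $Y_v = 1$ we take any eigenline of $X_v$. In each case a primitive vector on the line is the first column of a matrix $P_v \in SL_2(E)$, which puts $X_v$ and $Y_v$ in the shape above. Both matrices reduce to $1$, so $a_v$, $b_v$, $t_v$ lie in $\fm_E$, and \eqref{commute} holds. In particular $\ker\iota_\xi \subset I_\xi$.

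\emph{The ring $A/\ker\iota_\xi$ has dimension at most $g+1$.} Let $Z \subset SL_2 \times SL_2$ be the $k$-scheme of commuting pairs $(X, Y)$ with $\tr Y = 2$. Its part with $Y = 1$ has dimension 3, and its part with $Y \neq 1$ has dimension $2+1$. By \eqref{commute}, the ring $A/(\ker\iota_\xi, \lambda)$ is a quotient of a completed local ring of $Z^\Sigma \times \mathbb A^{g - 3\#\Sigma}$, which has dimension $g$.

\emph{The ring $C_\zeta$ is a domain.} Give $a_v$ degree 2 and the other variables degree 1. The equations are homogeneous, so each element is represented by a series with no monomial divisible by any $b_v t_v$. Put $\varpi = \zeta - \zeta^{-1}$. The substitution
\[ a_v \mapsto b_v t_v, \qquad b_v \mapsto \varpi\, b_v \]
defines a homomorphism $C_\zeta \to B[[b_v, t_v, z_i]]$. At each place it sends $a^i b^j t^m$ to $\varpi^j\, b^{i+j} t^{i+m}$. When $jm = 0$ the pair $(i+j, i+m)$ determines $(i,j,m)$, so the homomorphism is injective.

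It follows that $V(\ker\iota_\zeta)$ is irreducible of dimension at most $g+1$ and contains $\Supp M_\zeta$. Hence $\Supp M_\zeta = V(\ker\iota_\zeta)$.

For $J \subset \Sigma$ let $C_J$ be the quotient of $C_1$ by the $t_v$ with $v \in J$ and the $b_v$ with $v \notin J$. It is a power series ring over $B$. Let $\fp_J \subset \fq_J$ be the kernels of $A \to C_J$ and $A \to C_J/\lambda$; both are prime. Since $b_v t_v = 0$ in $C_1$, each $1$-point kills some $\fp_J$. So $\Supp M_1$ lies in the union of the $V(\fp_J)$, and by dimension it is the union of some of them. We must show that all of them occur.

The prime $\fq_J$ contains $\lambda$ and $\ker\iota_\zeta$, so it lies in $\Supp M_\zeta/\lambda = \Supp M_1/\lambda$. It therefore contains some $\fp_{J'} \in \Supp M_1$. If $v \in J - J'$, the entries of $Y_v - 1$ lie in $\fp_{J'}$ but not all in $\fq_J$. If $v \in J' - J$, then $\tr X_v - q_v^{1/2} - q_v^{-1/2}$ lies in $\fp_{J'}$ but has the nonzero image $\alpha_v + \alpha_v^{-1} - 2$ in $C_J/\lambda$. Hence $J' = J$. \end{proof}

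\subsection{Specialization to Weight 2}

We treat points of characteristic $0$ and $\ell$ together. The former will give classical forms, and the latter will give finiteness of $R$ over weight space.

\begin{proposition} \label{weight2} Let $x: R \to E$ be a point such that $x \circ \theta$ has finite order on $I_\ell$, and put $r_x = x \circ r$.
\begin{enumerate}
\item If $E \subset \Kb$, then $r_x|_{G_F} \simeq \rho_\pi$ for a nearly ordinary weight 2 representation $\pi$.
\item If $E$ has characteristic $\ell$, then the traces of $r_x|_{G_F}$ lie in a finite field.
\end{enumerate}
\end{proposition}

\begin{proof} As $\overline\chi_0$ is unramified, the order in question is a power $\ell^j$. Let $\mathcal P$ be the polynomial ring over $\OO$ with one variable for each element of $G_F$. Taking traces gives compatible maps from $\mathcal P$ to $R_Q$, $R$, and $E$. It also gives a map $\mathcal P \to \Kb$ for each $\rho_\pi$; call its kernel $\fp_\pi$. We claim that
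\begin{equation} \label{claim} x(w) = 0 \qquad \text{for all } w \in \bigcap_{\pi \in \Pi_j} \fp_\pi. \end{equation}
Grant this. Since $\Pi_j$ is finite and $E$ is a domain, $\mathcal P \to E$ factors through some $\mathcal P/\fp_\pi$, which is an order in a finite extension of $K$. This gives (2). In characteristic zero the map $\mathcal P/\fp_\pi \to E$ is the restriction of an element of $\Gal(\Kb/K)$. So $r_x|_{G_F}$ has the same traces as the representation attached to a conjugate of $\pi$, which gives (1).

\emph{Finite Level.} Fix $w$ as in \eqref{claim}. For each $n > j$ choose $Q$ and a surjection \eqref{present}. Number the places above $\ell$, followed by those of $Q$, as $v_1, \dots, v_g$. Let $\Omega = \OO[[\Z_\ell^g]]$, with standard generators $\delta_1, \dots, \delta_g$ of the group, and let $H = \prod_{v \in \Sigma} \Delta_v$. Sending $\delta_i$ to $\delta_{v_i}$ identifies
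\[ \OO[\Delta] = \Omega[H]/\mathfrak c_n, \qquad \mathfrak c_n = \bigl( \delta_1^{\ell^n} - 1, \dots, \delta_g^{\ell^n} - 1 \bigr). \]
Let $\mathfrak h_\xi \subset \Omega[H]$ be generated by the $\delta_v - \xi$ for $v \in \Sigma$. Let $\mathfrak a \subset \Omega$ be generated by the $\delta_i^{\ell^j} - 1$ for $i \leq [F:\Q]$ and the $\delta_i - 1$ for $i > [F:\Q]$.

By Proposition \ref{free} we may keep an infinite set of $n$ for which $M$ has the same rank $m > 0$. Proposition \ref{action} and a choice of basis give a homomorphism
\[ f_n: A \to R_Q \to \Mat_m\bigl( \Omega[H]/\mathfrak c_n \bigr). \]
We also have $x_n: A \to R_Q \to R \to E$, which is a $1$-point by Proposition \ref{field}. Choose $w_n$ and $s_{i,n}$ in $A$ lifting $w$ and $s_{v_i}$ from $R_Q$. Put $\omega_i = x(\theta_{v_i}(\sigma_{v_i}))$ for $i \leq [F:\Q]$, and $\omega_i = 1$ otherwise. These are independent of $n$ and satisfy $\omega_i^{\ell^j} = 1$. We have the following relations.
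\begin{enumerate}
\item[R1:] $f_n(I_\xi) \equiv 0 \bmod \mathfrak h_\xi$ for $\xi = 1, \zeta$.
\item[R2:] $f_n(w_n) \equiv 0 \bmod (\mathfrak h_1, \mathfrak a)$.
\item[R3:] $f_n(s_{i,n}) = \delta_i + \delta_i^{-1}$.
\item[R4:] $x_n(s_{i,n}) = \omega_i + \omega_i^{-1}$ and $x_n(w_n) = x(w)$.
\end{enumerate}
Indeed, $M/\mathfrak h_\xi$ and $M/(\mathfrak h_1, \mathfrak a)$ are free over $\OO$, so R1 and R2 may be checked on eigenvectors over $\Kb$. Those of the first module give $\xi$-points by AF1. Those of the second belong to members of $\Pi_j$ by Proposition \ref{free}. Relation R3 is Proposition \ref{action}, and R4 holds because $r_x$ is unramified at $Q$.

\emph{Passage to the Limit.} Lift the images under $f_n$ of the finitely many variables of $A$ to $\Mat_m(\Omega[H])$. This ring, $E$, and $A$ are compact and metrizable. So along a subsequence these matrices converge, as do the images of the variables under $x_n$ and the elements $w_n$ and $s_{i,n}$. Any open ideal of $\Omega[H]$ contains $\mathfrak c_n$ for large $n$, and modulo such an ideal $f_n$ is eventually constant. We obtain a continuous homomorphism $f_\infty: A \to \Mat_m(\Omega[H])$, a $1$-point $x_\infty$, and elements $w_\infty, s_{i,\infty} \in A$. They still satisfy R1--R4, since ideals of $\Omega[H]$ are closed.

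Let $M_\xi$ be $\Omega^m$, with $A$ acting by $f_\infty$ modulo $\mathfrak h_\xi$. Then $I_\xi M_\xi = 0$ by R1, and $M_1/\lambda = M_\zeta/\lambda$ because $\zeta \equiv 1 \bmod \lambda$. Let $\T_\xi \subset \Mat_m(\Omega)$ be the commutative ring generated by $\Omega$ and the image of $A$. It is finite and torsion-free over the domain $\Omega$, so each of its irreducible components has dimension $g+1$.

The ring $\T_\xi$ is also finite over $A$. For by R3 the subring generated by the $\delta_i$ and the image of $A$ is finite over $A$. It is therefore compact, and so contains $\Omega$. Thus $M_\xi$ is a finitely generated $A$-module. Its support is the image of $\operatorname{Spec} \T_\xi$, and all components of this image have dimension $g+1$.

\emph{Conclusion.} By Proposition \ref{criterion} there is a prime $\fq$ of $\T_1$ above $\ker x_\infty$. Embed $\T_1/\fq$ and $E$ in a common field over $A/\ker x_\infty$. There $\delta_i + \delta_i^{-1} = \omega_i + \omega_i^{-1}$ by R3 and R4, so $\delta_i = \omega_i^{\pm 1}$. Hence $\mathfrak a \subset \fq$. By R2 the matrix of $w_\infty$ on $M_1$ has entries in $\mathfrak a$, so by Cayley--Hamilton its $m$th power lies in $\mathfrak a\,\T_1 \subset \fq$. Therefore $x(w) = x_\infty(w_\infty) = 0$. \end{proof}

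\subsection{$\Lambda$-adic Modular Forms}

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_\ell$-extension of $\Q$, and put $\Lambda = \OO[[\Gamma]]$. On $I_\ell$ the character $\theta$ takes values in $1 + \fm_R$. By local class field theory it agrees there with a unique character
\[ \Theta: G_\Q \to \Gamma \to 1 + \fm_R. \]
This makes $R$ a $\Lambda$-algebra.

\begin{proposition} \label{finite} The ring $R$ is finite over $\Lambda$. \end{proposition}

\begin{proof} Otherwise $R/\fm_\Lambda R$ has a 1-dimensional quotient domain. Its normalization gives a point $x: R \to E = k'[[T]]$ with infinite image, where $k'$ is finite and $x \circ \theta$ is trivial on $I_\ell$. For $\sigma \in G_\Q$, Proposition \ref{weight2} shows that the eigenvalues of $r_x(\sigma)^{[F:\Q]}$ are algebraic over $\mathbb F_\ell$. So $\tr r_x(\sigma)$ is algebraic too, and lies in $k'$. Hence $x(R^{\mathrm{univ}}) \subset k'$. Then $x(R)$ is finite by Proposition \ref{lower}, a contradiction. \end{proof}

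For $N$ prime to $\ell$, consider the $\OO$-algebra generated on $S_2(\Gamma_1(N\ell^m))$ by the $T_p$ and $\langle p \rangle$ for $p \nmid N\ell$ and the $U_p$ for $p \mid N\ell$. Hida's algebra $h^{\mathrm{ord}}(N)$ is the inverse limit over $m$ of its ordinary part. The diamond operators make it an algebra over $\OO[[1+\ell\,\Z_\ell]] \simeq \OO[[X]]$. Each $\OO[[X]]$-linear map $\varphi: h^{\mathrm{ord}}(N) \to \OO[[X]]$ gives an ordinary $\Lambda$-adic cusp form $\sum_n \varphi(T_n)\, q^n$; see \cite[Chap.~7]{Hida93} and \cite{Wiles88}.

As in \cite{Goins}, an \emph{$\ell$-adic cusp form} is a specialization of a $\Lambda$-adic one at a weight $\OO[[X]] \to \OO$. In the theorem the weight is dictated by $\det\rho$. It is the integer weight $\kappa$ when $\varepsilon^{1-\kappa} \det\rho$ has finite order and is tame at $\ell$.

\begin{theorem} \label{modular} Let $\rho$ satisfy the hypotheses of the theorem in the introduction. There are an integer $N$ prime to $\ell$ and a continuous $\OO$-algebra homomorphism $h^{\mathrm{ord}}(N) \to \OO$ with
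\[ T_p \mapsto \tr\rho(\Frob_p) \quad (p \nmid N\ell), \qquad U_\ell \mapsto \chi_0(\Frob_\ell). \]
The corresponding $q$-expansion $f$ is an $\ell$-adic cusp form, and $\rho \simeq \rho_f$. \end{theorem}

\begin{proof} As $\ell$ is odd, $\det\rho = \varepsilon\psi\eta^2$ for a unique character $\eta: G_{\Q,S} \to 1+\lambda$. The twist $\rho \otimes \eta^{-1}$, with its ordinary line, defines a point $x: R \to \OO$. The character $\nu = \eta \cdot (x \circ \Theta)$ has pro-$\ell$ image and is unramified outside $S - \{\ell\}$, so it has finite order. Put
\[ \rho_R = r \otimes \nu\,\Theta^{-1}, \qquad \chi_R = \theta\, \nu\, \Theta^{-1}. \]
Then $\chi_R$ is an unramified quotient of $\rho_R|_{G_\ell}$, and $x$ takes $(\rho_R, \chi_R)$ to $(\rho, \chi_0)$.

Let $\mathbb I$ be the quotient of $R$ by a minimal prime contained in $\ker x$. It is finite over $\Lambda$ and has dimension at least 2, by Propositions \ref{finite} and \ref{lower}. So $\Lambda \to \mathbb I$ is injective. Let $\mathcal Y$ be the set of homomorphisms $y: \mathbb I \to \Kb$ whose restriction to $\Lambda$ is given by a finite order character of $\Gamma$. Every such character occurs, by lying over. A nonzero ideal of $\mathbb I$ contains a nonzero element of $\Lambda$, which has only finitely many zeros. Hence the compact ring $\mathbb I$ embeds as a closed subring of $\prod_{y \in \mathcal Y} y(\mathbb I)$.

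Let $y \in \mathcal Y$. By Proposition \ref{weight2} and AF3, the representation $r_y$ comes from a nearly ordinary weight 2 representation over $\Q$. Only one constituent of $r_y|_{G_\ell}$ has finite order on inertia, since their product is $\varepsilon\psi$. So the character in AF2 is $y \circ \theta$. Twisting by the finite order character $y \circ (\nu\,\Theta^{-1})$, we obtain a classical eigenform of weight 2 with Galois representation $y \circ \rho_R$ and $U_\ell$-eigenvalue $y(\chi_R(\Frob_\ell))$.

At $p \neq \ell$, every lift of $\rb$ has the same Swan conductor $\mathrm{sw}_p$ as $\rb$. So by \cite{Carayol86} the exponent of $p$ in the level of the associated newform is at most $\mathrm{sw}_p + 2$. Put
\[ N = \prod_{p \in S - \{\ell\}} p^{\mathrm{sw}_p + 4}. \]
Removing the Euler factors at $S - \{\ell\}$ gives a normalized ordinary eigenform $f_y$ on some $\Gamma_1(N\ell^m)$. Its eigenvalues are the images under $y$ of the following elements of $\mathbb I$:
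\[ \begin{aligned} T_p &\mapsto \tr\rho_R(\Frob_p), & \langle p \rangle &\mapsto p^{-1}\det\rho_R(\Frob_p) & & (p \nmid N\ell), \\ U_\ell &\mapsto \chi_R(\Frob_\ell), & U_p &\mapsto 0 & & (p \mid N). \end{aligned} \]
The forms $f_y$ together define a continuous homomorphism $h^{\mathrm{ord}}(N) \to \prod_y y(\mathbb I)$. It sends a set of topological generators into the closed subring $\mathbb I$, so it is a homomorphism $h^{\mathrm{ord}}(N) \to \mathbb I$. Its composite with $x$ is the homomorphism required.

Finally we exhibit $f$ as a specialization. The diamond operators from $1 + \ell\,\Z_\ell$ act on $\mathbb I$ through $\Theta^{-2}$, so $\mathbb I$ is finite and torsion-free over $\OO[[X]]$. Those from $(\Z/N\ell\,\Z)^\times$ act through the $\OO$-valued character $\psi\nu^2$. The normalization $\mathbb I'$ of $\mathbb I$ is a 2-dimensional normal domain finite over $\OO[[X]]$, so it is free over $\OO[[X]]$. Extend $x$ to a point $\mathbb I' \to E$ and follow it by an $\OO$-linear retraction $E \to \OO$. By freeness the result lifts to an $\OO[[X]]$-linear map $\mathbb I' \to \OO[[X]]$. The composite $h^{\mathrm{ord}}(N) \to \mathbb I' \to \OO[[X]]$ gives a $\Lambda$-adic cusp form with a nebentype, and its specialization at the weight of $x$ is $f$. \end{proof}

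\end{document}
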